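# Mountains west, valleys east: a short proof of the forcing-set theorem for the Miura-ori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballinger, Damian, Eppstein, Flatland, Ginepro and Hull proved that a set of creases forces a locally flat-foldable Miura-ori assignment exactly when it meets every directed cycle of an associated digraph. We prove this in three short paragraphs. If mountains are directed west and valleys east, local flat-foldability says that in-degree equals out-degree, and the theorem follows. We also derive their quadratic time bound for finding a minimum forcing set, using a greedy algorithm in place of a general feedback arc set algorithm.

## 1. Introduction

### The theorem

The $m\times n$ Miura-ori divides a sheet into $m$ rows and $n$ columns of *cells* by horizontal lines and zigzags. A *crease* is a side shared by two cells. No crease is vertical. A *node* is an interior point where four creases meet. One of the four, the *leg*, lies between the two obtuse angles, and the other three are *toes*. Either the leg lies west of the node and all the toes lie east of it, or the reverse.

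```
              /  toe
   leg ------o------ toe
              \  toe
```

An *assignment* $\mu$ labels each crease $+1$ (mountain) or $-1$ (valley). A node folds flat in exactly six ways: one toe differs from the other three creases [2, §2; 3, §4]. Equivalently,

$$\mu(\text{leg})=\mu(\text{toe}_1)+\mu(\text{toe}_2)+\mu(\text{toe}_3).\tag{1}$$

The assignment is *valid*, or locally flat-foldable, if (1) holds at every node. A set $F$ of creases *forces* a valid $\mu$ if no other valid assignment agrees with $\mu$ on $F$. As in the results of [1], only local foldability is considered.

The theorem is stated in [1] in terms of colourings. A *colouring* is a map $K$ from the cells to $\mathbb Z_3$ that gives adjacent cells different colours and gives the top-left cell colour $0$. A set $F$ *forces* $K$ if no other colouring has the same colour differences across the creases of $F$.

Let $\Gamma$ be the graph whose edges are the creases and whose vertices are the nodes, together with one vertex $\infty$ for the whole boundary of the sheet. We orient it in two ways.

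* $H(\mu)$ directs every mountain westward and every valley eastward.
* $H(K)$ directs every crease so that $K(\text{cell on its left})=K(\text{cell on its right})+1$. This is the digraph $H$ of [1].

Directed cycles may have length one or two.

**Theorem 1.** *Let $F$ be a set of creases.*

*(a) $F$ forces a valid assignment $\mu$ if and only if it meets every directed cycle of $H(\mu)$.*

*(b) $F$ forces a colouring $K$ if and only if it meets every directed cycle of $H(K)$.*

*Moreover, $H(\mu)=H(K)$ when $K$ is the colouring associated with $\mu$ in [1, 2].*

**Theorem 2.** *A minimum forcing set can be found in $O(m^2n^2)$ time.*

### Previous work

Theorem 1(b) is the main theorem of Ballinger et al. [1, Theorem 4], and theirs is the only earlier proof we know. It proceeds as follows.

1. Subtract two colourings and partition the grid into polyominoes of three types.
2. Analyse the corners where three or four polyominoes meet.
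3. Smooth those corners to obtain disjoint "uniform curves".
4. Compare the colourings across these curves and identify the curves with directed cycles.

The result is transferred to folds by the bijection of Ginepro and Hull [2] between valid assignments and colourings. Later accounts, including Hull's survey [3] and Gupta's 2026 work on height functions [4], also pass from folds to ice or height models through that bijection.

Theorem 2 is deduced in [1] by citing algorithms for minimum feedback arc sets [5, 6]. These give polynomial time, but the argument for the quadratic bound has a gap (Section 5). The best bound we know for general planar digraphs, due to Gabow [7], gives $O((mn)^{5/2}\log mn)$.

### What is new

The main contribution is the west–east rule, which reads the digraph directly from the folds, and the resulting proof in Section 2. That proof uses only equation (1). It needs no colourings, modular arithmetic, planarity or corner analysis. Its last step is the folklore fact that orientations with equal degrees differ by directed cycles (see [8, Lemma 1]), which we prove where it is used.

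Section 3 obtains the colouring form from the classical correspondence between colourings and square ice, due to Lenard [9]. That correspondence also appears as Lemma 3 of [1], where it is used for a different problem. We include its short proof. The Ginepro–Hull bijection then follows as a by-product.

Section 4 proves Theorem 2 by observing that the quantity to be minimized is a linear function of the out-degrees in a dual orientation. A greedy algorithm therefore suffices.

No result of [1] is assumed.

## 2. Proof of Theorem 1(a)

Call a set of directed creases *balanced* if at every node as many of them enter as leave. The same then holds at $\infty$, since every arc has one head and one tail.

At any node, the leg and the toes lie on opposite sides, so in $H(\mu)$

$$\text{out-degree}-\text{in-degree}=\pm\bigl(\mu(\text{leg})-\mu(\text{toe}_1)-\mu(\text{toe}_2)-\mu(\text{toe}_3)\bigr).$$

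Thus an assignment is valid exactly when its orientation is balanced. Switching the labels of a valid $\mu$ on a set $R$ reverses those arcs of $H(\mu)$, and this preserves balance exactly when $R$ is balanced. Hence $F$ fails to force $\mu$ exactly when some nonempty balanced set of arcs of $H(\mu)$ avoids $F$.

Every directed cycle is a nonempty balanced set. Conversely, every nonempty balanced set contains a directed cycle: a walk along its arcs can leave every vertex it enters, so it eventually repeats a vertex. Hence $F$ fails to force $\mu$ exactly when some directed cycle avoids $F$. ∎

In particular, one depth-first search of $H(\mu)-F$ decides in $O(mn)$ time whether $F$ is forcing.

## 3. The colouring form

**Lemma 3.** *The map $K\mapsto H(K)$ is a bijection from colourings to balanced orientations of $\Gamma$. Each balanced orientation has an integer height function $h$ on the cells, with $h(\text{left cell})=h(\text{right cell})+1$ at every crease.*

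*Proof.* Given an orientation, give a step between adjacent cells the value $+1$ if it crosses the crease from right to left, and $-1$ otherwise. The four counterclockwise steps around a node sum to its out-degree minus its in-degree, which lies in $\{0,\pm2,\pm4\}$. For $H(K)$ the values are the colour differences modulo $3$. The sum is then divisible by $3$, so it is $0$.

Conversely, suppose all these sums are $0$. Put $h=0$ on the top-left cell, and define $h$ by adding step values along the top row and then down each column. The zero sums show, row by row, that the remaining horizontal steps also change $h$ by their values. So $K=h\bmod 3$ is a colouring with the given orientation. It is the only one, since the differences and the top-left colour determine $K$. ∎

*Proof of Theorem 1(b).* Two colourings have the same difference across a crease exactly when they direct it the same way. By Lemma 3, $F$ forces $K$ exactly when no other balanced orientation agrees with $H(K)$ on $F$. By Section 2, this holds exactly when $F$ meets every directed cycle. ∎

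*Proof that the digraphs agree.* In [1, 2] the sheet is placed so that the legs in the top row of nodes point west. The colouring associated with $\mu$ starts with $0$ in the top-left cell. It follows the path that runs east along row 1, down one cell, west along row 2, and so on, adding $\mu(e)$ on crossing a crease $e$.

View all creases as directed westward. The zigzag creases then point southwest in odd rows and northwest in even rows. So the path crosses each crease it meets, including the horizontal ones, from right to left. Its step across $e$ therefore has value $\mu(e)$ in $H(\mu)$. Hence the colouring that Lemma 3 attaches to $H(\mu)$ is the one defined by the path. ∎

This completes the proof of Theorem 1.

## 4. Finding a minimum forcing set

If $m=1$ or $n=1$, every crease is a loop at $\infty$ and must be chosen. So assume $m,n\ge2$, in which case $\Gamma$ has no loops. Let $H$ be the given balanced orientation and $h$ its height function. Let $G$ be the grid graph on the $N=mn$ cells, with one edge crossing each crease.

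### A linear cost

For an orientation $A$ of $\Gamma$, let $\Delta(A)$ be the set of creases on which $A$ differs from $H$. If $A$ is acyclic, then $\Delta(A)$ is forcing by Theorem 1. Conversely, if $F$ is forcing, take a topological order of $H-F$ and direct every crease forward in that order. This gives an acyclic $A$ with $\Delta(A)\subseteq F$. It therefore suffices to minimize $|\Delta(A)|$ over acyclic $A$.

Let $A^*$ be the orientation of $G$ in which each edge crosses its crease from right to left. The map $A\mapsto A^*$ is a bijection, and $A$ is acyclic exactly when $A^*$ is strongly connected, or *strong*. This is standard planar duality:

* A directed cycle of $A$ cuts the sheet into two parts, and all arcs of $A^*$ between the parts point the same way.
* Suppose no arc of $A^*$ leaves a nonempty proper set $X$ of cells. Then every crease separating $X$ from its complement has $X$ on its left. A walk around a node enters $X$ as often as it leaves. So these creases form a nonempty balanced set, which contains a directed cycle.

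An arc of $A^*$ starts at the higher of its two cells exactly when its crease lies in $\Delta(A)$. Write $d(v)$ for the out-degree of $v$ in $A^*$. Summing the heights of all tails gives

$$\sum_v h(v)\,d(v)=|\Delta(A)|+\sum_{uv\in E(G)}\min\{h(u),h(v)\}.\tag{2}$$

The last sum does not depend on $A$. So we need a strong orientation of $G$ of least *cost* $\sum_v h(v)d(v)$.

### An exchange lemma

Let $\rho(X)$ be the number of arcs entering a set $X$ of cells. An orientation is strong exactly when $\rho(X)\ge1$ for every nonempty proper $X$. Say that $u$ *doubly reaches* $v\ne u$ if $\rho(X)\ge2$ whenever $v\in X$ and $u\notin X$. Equivalently, $v$ is reachable from $u$ after deleting any one arc.

The following facts are known: see [8] for (a), and [10] for the exchange structure behind (b). We prove both.

**Lemma 4.** *Let $O,O'$ be strong orientations of $G$ with out-degrees $d,d'$.*

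*(a) If $u$ doubly reaches $v$ in $O$, then reversing a directed $u$–$v$ path keeps $O$ strong. It lowers $d(u)$ by one, raises $d(v)$ by one, and changes no other out-degree.*

*(b) If $d(u)>d'(u)$, then in $O$ the cell $u$ doubly reaches some $v$ with $d(v)<d'(v)$.*

*Proof.* (a) The reversal lowers $\rho(X)$ only when $v\in X$ and $u\notin X$, and then by one. Each inner vertex of the path loses one outgoing arc and gains one.

(b) Write $d(X)=\sum_{x\in X}d(x)$. This equals the number of edges meeting $X$ minus $\rho(X)$. Call $X$ *tight* if $u\notin X$ and $\rho(X)=1$ in $O$. Since $O'$ is strong, every tight set satisfies $d(X)\ge d'(X)$.

If tight sets $X$ and $Y$ intersect, then counting arcs gives

$$\rho(X\cap Y)+\rho(X\cup Y)\le\rho(X)+\rho(Y)=2.$$

Both terms on the left are at least $1$, so $X\cup Y$ is tight. The maximal tight sets are therefore disjoint, and their union $W$ satisfies $d(W\cup\{u\})>d'(W\cup\{u\})$. Since $d$ and $d'$ have the same total, some $v\notin W\cup\{u\}$ has $d(v)<d'(v)$. This $v$ lies in no tight set, so $u$ doubly reaches it. ∎

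### Proof of Theorem 2

We use Edmonds' greedy method [11].

> Order the cells so that $h(v_1)\ge\dots\ge h(v_N)$. Start with the dual of any acyclic orientation of $\Gamma$.
>
> For $i=1,\dots,N$: while $v_i$ doubly reaches some $v_j$ with $j>i$, reverse a directed path from $v_i$ to $v_j$.
>
> Write the final orientation as $A^*$ and return $\Delta(A)$.

By Lemma 4(a), the orientation stays strong. Each reversal in stage $i$ lowers the out-degree of $v_i$, which lies between $1$ and $4$. So each stage makes at most three reversals.

*Optimality.* Let $d$ be the final out-degree vector. Among strong orientations of least cost, choose $O'$ whose vector $(d'(v_1),\dots,d'(v_N))$ is lexicographically least. Suppose $d\ne d'$, and let $v_i$ be the first cell where they differ.

If $d'(v_i)>d(v_i)$, Lemma 4(b) shows that in $O'$ the cell $v_i$ doubly reaches some $v_j$ with $d'(v_j)<d(v_j)$. Necessarily $j>i$. Reversing a $v_i$–$v_j$ path changes the cost by $h(v_j)-h(v_i)\le0$ and lowers the vector lexicographically. This contradicts the choice of $O'$.

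If $d(v_i)>d'(v_i)$, consider the orientation at the end of stage $i$. Its out-degrees at $v_1,\dots,v_i$ already have their final values. By Lemma 4(b), $v_i$ doubly reaches some $v_j$ with $j>i$, so the stage had not ended.

Hence $d=d'$, and by (2) the output is a minimum forcing set.

*Running time.* The algorithm makes $O(N)$ path searches, each in $O(N)$ time, and $O(N)$ tests of the while-condition. For the tests we use a standard linear-time routine.

In a digraph whose vertices are all reachable from a root, $w$ *dominates* $v$ if every path from the root to $v$ contains $w$. The dominators of $v$ are its ancestors in a tree that can be computed in linear time [12]. Subdivide every arc and take $v_i$ as the root. The cells that $v_i$ doubly reaches are the other cells that have no subdivision vertex as an ancestor. So each test takes $O(N)$ time, and the total is $O(N^2)=O(m^2n^2)$. ∎

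The dominator routine affects only the speed. Deleting each arc in turn and searching gives an $O(N^3)$ algorithm with no cited ingredient.

## 5. Two notes on the original paper

**The meaning of forcing for colourings.** One sentence in Section 3 of [1] speaks of prescribing the colours on both sides of each chosen crease. The proofs in [1] prescribe the colour *difference*, as we do, and this is the information that a mountain or valley label carries. The theorem needs this reading. For example, the colourings

$$\begin{pmatrix}0&1\\1&2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&1\\2&0\end{pmatrix}$$

have equal differences across the two creases between the columns. Those creases therefore miss a directed cycle, although they touch every cell.

**The quadratic bound.** In [1] this bound is taken from Ramachandran's algorithm for reducible flow graphs [6], on the ground that these include planar digraphs. In a reducible flow graph, every directed cycle has a vertex that dominates the whole cycle. This can fail for $H$, whichever root is chosen.

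For the $3\times3$ checkerboard colouring, $H$ is a directed $4$-cycle with each of its vertices joined to $\infty$ in both directions. With root $\infty$, the $4$-cycle violates the condition. With a node $a$ as root, let $b$ be its successor on the $4$-cycle. Then the $2$-cycle through $b$ and $\infty$ violates it. Section 4 shows that the bound stated in [1] is nevertheless correct.
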